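# A short proof that 𝔡(κ) ≤ 𝔯(κ) for every regular uncountable κ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Shelah proved that $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ for regular $\kappa\ge\beth_\omega$, using Shelah's Revised GCH theorem. We give a one-page proof that uses only basic properties of clubs. It works for every regular uncountable $\kappa$, and so answers a question of theirs. We also give a short, self-contained proof of their theorem that $\mathfrak b(\kappa)=\kappa^+$ implies $\mathfrak a(\kappa)=\kappa^+$.

## 1. Introduction

We work in ZFC. Throughout, $\kappa$ is a regular uncountable cardinal, so a subset of $\kappa$ is unbounded if and only if it has size $\kappa$.

For $f,g\in\kappa^\kappa$, write $f\le^* g$ if $f(\alpha)\le g(\alpha)$ for all sufficiently large $\alpha<\kappa$. A family $G\subseteq\kappa^\kappa$ is *dominating* if every $f\in\kappa^\kappa$ satisfies $f\le^*g$ for some $g\in G$. The least size of a dominating family is $\mathfrak d(\kappa)$.

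A set $X\subseteq\kappa$ *splits* $A\in[\kappa]^\kappa$ if $A\cap X$ and $A\setminus X$ are both unbounded. The *reaping number* $\mathfrak r(\kappa)$ is the least size of a family $F\subseteq[\kappa]^\kappa$ such that no single set splits every member of $F$.

### Previous results

Raghavan and Shelah [7, Theorem 13] proved that $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ when $\kappa\ge\beth_\omega$. They asked whether this also holds below $\beth_\omega$, and in particular at $\aleph_n$ for $1\le n<\omega$ [7, Question 15]. Their proof has two cases. The harder case uses an elementary submodel and the Revised GCH [8], a deep theorem of pcf theory.

The shortest earlier presentation we know is that of Fischer and Soukup [4, §3]. They extract from [7] the inequality $\mathfrak d_{\rm cl}(\kappa)\le\mathfrak r(\kappa)$, where $\mathfrak d_{\rm cl}(\kappa)$ is the dominating number modulo the club filter. They then quote the theorem of Cummings and Shelah [2] that $\mathfrak d_{\rm cl}(\kappa)=\mathfrak d(\kappa)$ for $\kappa\ge\beth_\omega$, which again rests on the Revised GCH. Eisworth [3] simplified the proof of the Revised GCH, but his proof still uses pcf theory.

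For arbitrary regular uncountable $\kappa$, Fischer and Soukup proved that $\mathfrak d(\kappa)\le\operatorname{cf}([\mathfrak r(\kappa)]^\omega,\subseteq)$. They also proved $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ when $\mathfrak r(\kappa)<\mathfrak b(\kappa)^{+\kappa}$ or $\operatorname{cf}(\mathfrak r(\kappa))\le\kappa$, and left the general case open. (The bounding number $\mathfrak b(\kappa)$ is defined in Section 3.) As of October 2026, the inequality was still being quoted with the hypothesis $\kappa\ge\beth_\omega$ [6, Fact 4.14].

### What is new

**Theorem 1.** *For every regular uncountable cardinal $\kappa$, $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$.*

This contains [7, Theorem 13] and answers [7, Question 15] affirmatively. The proof uses no pcf theory, cardinal arithmetic, elementary submodels or case distinction, and it quotes no result from the papers above. Given fewer than $\mathfrak d(\kappa)$ unbounded sets, we apply one elementary lemma twice to obtain functions $t,u\colon\kappa\to\omega$. The set $\{\beta:t(\beta)<u(\beta)\}$ then splits all the given sets.

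One ingredient is old: along a decreasing $\omega$-sequence of clubs, the last point at or below a given ordinal is eventually constant. This observation is used in [2], [4] and [7]. The new idea is to colour each ordinal by the time at which this sequence stabilizes, and to compare two such colourings.

Section 3, which is not needed for Theorem 1, shortens the proof of the other theorem of [7].

## 2. Proof of Theorem 1

Intervals are intervals of ordinals, and $f[Y]$ is the image of $Y$ under $f$. For unbounded $A\subseteq\kappa$, let $s_A(\alpha)$ be the least element of $A$ strictly above $\alpha$. For $f\in\kappa^\kappa$, let
$$C_f=\{\delta<\kappa: f[\delta]\subseteq\delta\}.$$
This is a club containing $0$, and it is disjoint from every interval $(\xi,f(\xi)]$.

The observation mentioned above is the following.

> $(*)$ Let $E_0\supseteq E_1\supseteq\cdots$ be clubs containing $0$, and let $\beta<\kappa$. The ordinals $\beta_k=\max(E_k\cap[0,\beta])$, for $k<\omega$, are eventually constant, and their final value lies in $\bigcap_k E_k$.

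Indeed, the maxima exist because the $E_k$ are closed, and they form a nonincreasing sequence of ordinals. The final value belongs to $E_k$ for all large $k$, hence for all $k$.

**Lemma 2.** *Let $G\subseteq\kappa^\kappa$ have size less than $\mathfrak d(\kappa)$, with $g(\alpha)\ge\alpha$ for all $g\in G$ and $\alpha<\kappa$. Then there is $t\colon\kappa\to\omega$ such that, for every $g\in G$ and $n<\omega$, there are unboundedly many $\alpha<\kappa$ satisfying*
$$n<t(\beta)\le t(g(\alpha))\qquad\text{for all }\beta\in[\alpha,g(\alpha)].$$

*Proof.* We define decreasing clubs $E_n$ containing $0$, starting with $E_0=\kappa$. Given $E_n$, the family $\{g\circ s_{E_n}:g\in G\}$ is too small to be dominating. So there is $f_n\in\kappa^\kappa$ such that, for each $g\in G$,
$$g(s_{E_n}(\xi))<f_n(\xi)\quad\text{for unboundedly many }\xi. \tag{1}$$
Put $E_{n+1}=E_n\cap C_{f_n}$. Let $E=\bigcap_nE_n$, and use $(*)$ to define
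$$t(\beta)=\min\{k<\omega:\beta_k\in E\}.$$

Fix $g$ and $n$. Take any $\xi$ satisfying the inequality in (1), and put $\alpha=s_{E_n}(\xi)$ and $\gamma=g(\alpha)$. Unboundedly many $\alpha$ arise in this way. We have $\alpha\in E_n$. Also $[\alpha,\gamma]$ is disjoint from $E$, since it is contained in $(\xi,f_n(\xi)]$. Now let $\beta\in[\alpha,\gamma]$.

If $k\le n$, then $\alpha\in E_k$, so $\beta_k\in[\alpha,\gamma]$ and hence $\beta_k\notin E$. Thus $t(\beta)>n$.

If $k=t(\gamma)$, then $\gamma_k\in E$, so $\gamma_k<\alpha\le\beta\le\gamma$ and hence $\beta_k=\gamma_k\in E$. Thus $t(\beta)\le t(\gamma)$. ∎

*Proof of Theorem 1.* Let $F\subseteq[\kappa]^\kappa$ have size less than $\mathfrak d(\kappa)$. We find a set that splits every member of $F$.

Apply Lemma 2 to $\{s_A:A\in F\}$ to obtain $t\colon\kappa\to\omega$. For each $A\in F$ and $n<\omega$, we have $t(s_A(\alpha))>n$ for unboundedly many $\alpha$. Therefore
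$$t[A\setminus\alpha]\text{ is infinite for all }A\in F\text{ and }\alpha<\kappa. \tag{2}$$
Since $t[A\setminus\alpha]$ is countable and $\operatorname{cf}(\kappa)>\omega$, we can choose $h_A(\alpha)\in[\alpha,\kappa)$ so large that
$$t\bigl[A\cap[\alpha,h_A(\alpha)]\bigr]=t[A\setminus\alpha]. \tag{3}$$
Apply Lemma 2 to $\{h_A:A\in F\}$ to obtain $u\colon\kappa\to\omega$, and put
$$X=\{\beta<\kappa:t(\beta)<u(\beta)\}.$$

Fix $A\in F$. Since $\operatorname{cf}(\kappa)>\omega$, the function $t$ takes some value $n$ on an unbounded subset of $A$. By the choice of $u$, there are unboundedly many $\alpha$ such that, writing $I=[\alpha,h_A(\alpha)]$ and $m=u(h_A(\alpha))$,
$$n<u(\beta)\le m\qquad\text{for all }\beta\in I.$$
For each such $\alpha$, (2) and (3) give points $\beta,\beta'\in A\cap I$ with $t(\beta)=n$ and $t(\beta')>m$. Then $\beta\in X$ and $\beta'\notin X$, and both points are at least $\alpha$. Hence $X$ splits $A$. ∎

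**Remarks.**

1. A base for a uniform ultrafilter on $\kappa$ cannot be split by a single set. So every such base has size at least $\mathfrak d(\kappa)$. In particular, $\mathfrak d(\aleph_1)\le\mathfrak r(\aleph_1)\le\mathfrak u(\aleph_1)$, where $\mathfrak u$ is the ultrafilter number.
2. Neither hypothesis of Theorem 1 can be dropped. The Miller model satisfies $\mathfrak r(\omega)<\mathfrak d(\omega)$ (see [1]). Starting from a supercompact cardinal, Garti and Shelah [5] force $\mathfrak r(\lambda)<\mathfrak d(\lambda)$ at a singular $\lambda$.
3. The proof bypasses the question from [2] of whether $\mathfrak d_{\rm cl}(\kappa)=\mathfrak d(\kappa)$ always holds. We do not settle that question.

## 3. The almost disjointness number

The number $\mathfrak b(\kappa)$ is the least size of a subset of $\kappa^\kappa$ with no $\le^*$-upper bound. Two members of $[\kappa]^\kappa$ are *almost disjoint* if their intersection is bounded. The number $\mathfrak a(\kappa)$ is the least size of a maximal almost disjoint subfamily of $[\kappa]^\kappa$ with at least $\kappa$ members.

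**Theorem 3** (Raghavan and Shelah [7, Theorem 5]). *If $\mathfrak b(\kappa)=\kappa^+$, then $\mathfrak a(\kappa)=\kappa^+$.*

We keep the pressing-down strategy of [7]. The simplification is that the explicit formula (4) below replaces their chains of elementary submodels and the associated clubs. For completeness, we first prove the result of Cummings and Shelah that is quoted in [7].

**Lemma 4** (Cummings and Shelah [2]). *There is $H\subseteq\kappa^\kappa$ with $|H|\le\mathfrak b(\kappa)$ such that, for every $g\in\kappa^\kappa$, the set $\{\nu:g(\nu)<h(\nu)\}$ is stationary for some $h\in H$.*

*Proof.* Suppose not. Let $\{f^i:i<\mathfrak b(\kappa)\}$ have no $\le^*$-upper bound, and put $E^i_0=C_{f^i}$. Given the clubs $E^i_n$, apply the supposition to $\{s_{E^i_n}:i<\mathfrak b(\kappa)\}$. We obtain one function $g_n$ and clubs $E^i_{n+1}\subseteq E^i_n$ containing $0$ such that $s_{E^i_n}\le g_n$ on $E^i_{n+1}\setminus\{0\}$. Define
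$$g(\beta)=\sup\{g_n(\xi):n<\omega,\ \xi\le\beta\}<\kappa.$$

Fix $i$, and let $\beta$ be above the least nonzero point of $\bigcap_nE^i_n$. By $(*)$, for some $n$ the ordinal $\xi=\max(E^i_n\cap[0,\beta])$ lies in $E^i_{n+1}\setminus\{0\}$. Since $E^i_n\subseteq C_{f^i}$,
$$f^i(\beta)<s_{E^i_n}(\beta)=s_{E^i_n}(\xi)\le g_n(\xi)\le g(\beta).$$
Thus $f^i\le^*g$ for every $i$, a contradiction. ∎

*Proof of Theorem 3.* Given a sequence $\langle P_\nu:\nu<\kappa\rangle$ of pairwise almost disjoint members of $[\kappa]^\kappa$, put $D_\nu=P_\nu\setminus\bigcup_{\eta<\nu}P_\eta$. The $D_\nu$ are pairwise disjoint, and each $P_\nu\setminus D_\nu$ is bounded by regularity. So any set that meets every $D_\nu$ in a nonempty bounded set has size $\kappa$ and is almost disjoint from every $P_\nu$. The set $\{\min D_\nu:\nu<\kappa\}$ is an example, which shows that $\mathfrak a(\kappa)\ge\kappa^+$.

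For the reverse inequality, list the family from Lemma 4 as $\{h_\delta:\kappa\le\delta<\kappa^+\}$. By increasing these functions, we may assume that they are nondecreasing. Let $\langle A_\gamma:\gamma<\kappa\rangle$ partition $\kappa$ into unbounded sets.

At stage $\delta\in[\kappa,\kappa^+)$, enumerate the almost disjoint family $\{A_\gamma:\gamma<\delta\}$ in order type $\kappa$ without repetitions. Form the sets $D^\delta_\nu$ as in the first paragraph; they partition $\kappa$. Put
$$A_\delta=\bigcup_{\nu<\kappa}\Bigl(\{\min D^\delta_\nu\}\cup\bigl(D^\delta_\nu\cap h_\delta(\nu)\bigr)\Bigr). \tag{4}$$
By the first paragraph, $A_\delta$ has size $\kappa$ and is almost disjoint from all the earlier sets.

To see that $\{A_\delta:\delta<\kappa^+\}$ is maximal, let $B\in[\kappa]^\kappa$. Choose $\delta$ such that $S=\{\nu:s_B(\nu)<h_\delta(\nu)\}$ is stationary. For $\nu\in S$, define $\eta(\nu)$ by $s_B(\nu)\in D^\delta_{\eta(\nu)}$.

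If $\eta(\nu)\ge\nu$, then $s_B(\nu)<h_\delta(\nu)\le h_\delta(\eta(\nu))$, so $s_B(\nu)\in A_\delta$. If this happens for unboundedly many $\nu\in S$, then $B\cap A_\delta$ is unbounded. Otherwise $\eta$ is regressive on a tail of $S$, and by Fodor's lemma it has a constant value $\eta^*$ on a stationary set. Then $B\cap D^\delta_{\eta^*}$ is unbounded, and $D^\delta_{\eta^*}\subseteq A_\gamma$ for some $\gamma<\delta$. In both cases $B$ has unbounded intersection with a member of the family. ∎

## References

[1] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.

[2] J. Cummings and S. Shelah, *Cardinal invariants above the continuum*, Ann. Pure Appl. Logic 75 (1995), 251–268.

[3] T. Eisworth, *A note on the Revised GCH*, arXiv:2106.05369.

[4] V. Fischer and D. T. Soukup, *More ZFC inequalities between cardinal invariants*, arXiv:1802.02791.

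[5] S. Garti and S. Shelah, *Dear lambda*, arXiv:1806.09286.

[6] A. Marton, J. Šupina, M. Repický and T. van der Vlugt, *The higher closed null ideal(s)*, arXiv:2610.05784.

[7] D. Raghavan and S. Shelah, *Two results on cardinal invariants at uncountable cardinals*, arXiv:1801.09369.

[8] S. Shelah, *The generalized continuum hypothesis revisited*, Israel J. Math. 116 (2000), 285–321.
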